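\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{nc}{Notation and Convention}

\newcommand{\Pn}{\mathbb{P}^{n}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\GLV}{\mathrm{GL}(V)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\rank}{rank}
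\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A short proof of Abe's height inequality]{A short proof of Abe's height inequality for very general log projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth complex projective curve, and let $D\subset\Pn\times C$ be a very general divisor of degree $d>\frac{3n+3}{2}$ on the fibers. Abe bounded the degree of a curve outside an explicit exceptional set in terms of its genus and the number of points at which it meets $D$. We give a short, self-contained proof with the same range of degrees, the same exceptional set and the same constant. A cross-ratio and a filtration of a symmetric power replace the compactified moduli space of the original proof.
\end{abstract}

\maketitle

\section{Introduction and Main result}

This paper gives a short proof of the main theorem of Abe \cite{A}, a height inequality for curves in a very general log pair $(\Pn\times C,D)$.

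\subsection{Lang--Vojta conjecture over function fields}

According to the Lang--Vojta conjecture, integral points on a variety of log general type over a number field are not Zariski dense. Over the function field of a curve $C$, algebraic points are curves in a model over $C$. The corresponding prediction is that, away from a proper closed subset, the degree of such a curve is bounded linearly in its genus, its degree over $C$, and the number of points at which it meets the boundary. We refer to \cite[\S1]{A} for precise formulations and for the earlier results of Corvaja--Zannier, Yamanoi and others.

For a very general hypersurface of degree $d$ in $\Pn$, with no base curve, such bounds were proved by Chen \cite{Ch} and Pacienza--Rousseau \cite{PR} for $d\geq 2n+1$, and by Chen--Riedl--Yeong \cite{CRY} for $d=2n$. Abe's theorem lets the hypersurface vary over $C$ and requires only $d>\frac{3n+3}{2}$.

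\subsection{Main result}

We work over $\mathbb{C}$. Put $V=H^{0}(\Pn,\cO(1))$ and $X=\Pn\times C$, where $C$ is a smooth projective curve. Fix a finite set $S\subset C$, a line bundle $\cL$ of degree $l$ on $C$, and a base point free subspace $W\subset H^{0}(C,\cL)$. Let $\Sigma$ be the linear system on $X$ defined by $S^{d}V\otimes W$, and write $D_{\sigma}$ for the divisor given by $\sigma\in\Sigma$. A curve in $X$ is \emph{vertical} if it lies in a fiber over $C$. Let $\bfE_{\sigma}$ be the smallest closed subset of $X$ containing every vertical line that meets $D_{\sigma}$ in at most two points.

For a non-vertical irreducible curve $Y\not\subset D_{\sigma}$ with normalization $\nu=(z,\pi):\widetilde{Y}\to\Pn\times C$, put
\[
h=\deg z^{*}\cO(1),\qquad e=\deg\pi,\qquad
N_{S}=\bigl|\nu^{-1}(D_{\sigma})\setminus\pi^{-1}(S)\bigr|.
\]

\begin{thm}[{\cite[Theorem 1.5]{A}}]\label{thm-main}
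Let $d>\frac{3n+3}{2}$, and put
\[
c_{0}=l(n-1)+\max\{0,\,2g(C)-2+|S|-l\}.
\]
If $\sigma\in\Sigma$ is very general, then every non-vertical irreducible curve $Y\not\subset D_{\sigma}$ in $X$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\displaystyle\frac{h}{e}\leq\frac{2g(\widetilde{Y})-2+N_{S}}{e}-(2g(C)-2)+c_{0}$;
\item[(ii)] $Y\subset\bfE_{\sigma}$.
\end{enumerate}
\end{thm}

In particular, a section of $X\to C$ that meets $D_{\sigma}$ only over $S$ either lies in $\bfE_{\sigma}$ or has $h\leq c_{0}$.

\subsection{Outline of the proof}

Like Abe, we use the variational method of Ein \cite{E}, Voisin \cite{V96,V98}, Pacienza \cite{P} and Clemens--Ran \cite{CR}, in the logarithmic form of \cite{PR}. It reduces (i) to a lower bound for the degree of a normal sheaf. Either this bound is immediate, or a distinguished line passes through a general point of $Y$. If that line meets $D_{\sigma}$ in at least three points, then the configuration formed by the intersection divisor and the point of $Y$ is projectively constant.

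This last case takes up most of Abe's proof \cite[\S\S5--6]{A}. He compactifies the space of lines with a given configuration using blow-ups and a finite quotient, and computes its log canonical bundle. He then lifts the family of curves to this space and estimates a second normal sheaf. We keep the first normal sheaf and work with the rank two bundle $\cQ$ on $\widetilde{Y}$ defined by the lines. Since a cross-ratio is constant, the point of $Y$ can be written in terms of three intersection points. This bounds $h$ in terms of the degrees of $\cQ$ and of one line subbundle (Lemma \ref{lem-cross}). Filtering $S^{d-1}\cQ$ by the same subbundle shows that these degrees also contribute to the normal sheaf (Lemma \ref{lem-filt}). Together the two estimates give the required bound.

These two lemmas are the new part of the proof. The distinguished line and its constancy along certain tangent directions are ideas of Voisin and Clemens--Ran. Lemma \ref{lem-linear} and Section \ref{sect-prop} are versions of \cite[Lemmas 3.2, 6.1 and 6.3]{CR}, for which we give short complete proofs. Lines with constant configuration also appear in \cite[\S3]{CRY}. The treatment of the base curve in Section \ref{sect-main} follows \cite[\S4]{A}. Comparing the degree of a curve with that of a scroll containing it is an idea of Coskun--Riedl \cite{CoR}. Closest in spirit to Section \ref{sect-core} is an argument of Seo \cite[\S5]{Seo} for lines with a single point of contact, which bounds a normal sheaf directly by viewing the restricted equation as a section of a line bundle. No result of these papers is assumed below.

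\subsection{Organization of the paper}

Section \ref{sect-prelim} contains elementary preliminaries. Section \ref{sect-setting} states the core estimate, Theorem \ref{thm-core}, which does not involve $C$, and an auxiliary proposition. The proposition is proved in Section \ref{sect-prop} and the core estimate in Section \ref{sect-core}. Theorem \ref{thm-main} is deduced in Section \ref{sect-main}. Section \ref{sect-remark} comments on the exceptional lines.

\begin{nc}\leavevmode
\begin{itemize}
\item We put $s=d-n-1$. The assumption $d>\frac{3n+3}{2}$, in force throughout, is equivalent to
\begin{equation}\label{eq-num}
n\leq 2s-2.
\end{equation}
\item $\bfP$ is the projective space of hypersurfaces of degree $d$ in $\Pn$. We use the same letter for a hypersurface and for its equation.
\item For a point $z$ and a line $\Lambda$ in $\Pn$, the spaces of forms of degree $j$ vanishing on them are $M^{j}_{z}$ and $M^{j}_{\Lambda}$. Thus $M^{d}_{z}=M^{1}_{z}\cdot S^{d-1}V$ and $M^{d}_{\Lambda}=M^{1}_{\Lambda}\cdot S^{d-1}V$. When $z$ or $\Lambda$ varies over a curve, these spaces form subbundles $\cM^{j}_{z}$ and $\cM^{j}_{\Lambda}$ of $S^{j}V\otimes\cO$.
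\item The degree of a coherent sheaf on a smooth projective curve includes the length of its torsion, so that it is additive in exact sequences.
\end{itemize}
\end{nc}

\section{Preliminaries}\label{sect-prelim}

\subsection{Positivity}

\begin{lem}\label{lem-deg}
On a smooth projective curve, let $\cE$ be a subsheaf of a trivial bundle and let $\cF$ be a coherent sheaf.
\begin{enumerate}
\item If there is a generically surjective map $\cE\to\cF$, then $\deg\cF\geq\deg\cE$.
\item If $\cF$ is a quotient of a direct sum of copies of $\cE$, then $\deg\cF\geq\rank\cF\cdot\deg\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
Subsheaves of a trivial bundle have degree at most $0$. In (1), the kernel therefore has degree at most $0$, and the cokernel is torsion. In (2), at most $\rank\cF$ of the copies are needed to generate $\cF$ generically. Apply (1) to their sum and use $\deg\cE\leq 0$.
\end{proof}

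\subsection{Log tangent bundle}\label{subsect-log}

Let $E$ be a simple normal crossing divisor on a smooth variety $U$. Let $\varphi:\Gamma\to U$ be a morphism from a smooth projective curve with $\varphi(\Gamma)\not\subset E$. The bundle $\varphi^{*}T_{U}(-\log E)$ has degree $-\deg\varphi^{*}(K_{U}+E)$. It is the subsheaf of $\varphi^{*}T_{U}$ formed by the $v$ such that $du(v)$ is divisible by $u\circ\varphi$ for every local equation $u$ of a component of $E$. Both statements are clear in coordinates adapted to $E$.

\subsection{Linear algebra}

Let $M\times R\to N$ be a bilinear map of finite dimensional vector spaces, written as a product. For a subspace $H\subset M$, let $HR$ be the span of the products of elements of $H$ and $R$.

\begin{lem}\label{lem-linear}
Suppose that $N=MR$ and $\dim N\leq 2k$. Then either $N=MP_{1}+\dots+MP_{k}$ for some $P_{1},\dots,P_{k}\in R$, or there is a unique hyperplane $H\subset M$ with $\codim_{N}HR>k$.
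\end{lem}

\begin{proof}
Distinct hyperplanes $H,H'$ satisfy $HR+H'R=N$, so
\begin{equation}\label{eq-two}
\codim HR+\codim H'R=\codim(HR\cap H'R)\leq 2k.
\end{equation}
This gives uniqueness. We prove existence by induction on $k$, the case $k=0$ being trivial. Let $k\geq 1$ and assume that the first alternative fails. Then $\dim N>k$. We regard each $P\in R$ as a linear map $M\to N$.

Suppose that every $P$ has rank at most one. Two such non-zero maps with different images have the same kernel, since otherwise their sum would have rank two. At least two different non-zero images occur, because $\dim N\geq 2$. Hence all the non-zero maps have the same kernel $H$, and $HR=0$ has codimension greater than $k$.

Otherwise the elements of rank at least two form a dense open subset $R'\subset R$. For $P\in R'$, the induction hypothesis applied to $N/MP$ gives a hyperplane $H_{P}$ with $\codim(H_{P}R+MP)\geq k$. If no $H_{P}$ has the required property, then
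\[
\codim H_{P}R=k\quad\text{and}\quad MP\subset H_{P}R\qquad\text{for all }P\in R'.
\]
Fix $P\in R'$. Since $R'$ spans $R$, some $P'\in R'$ has $MP'\not\subset H_{P}R$, and then $H_{P'}\neq H_{P}$. By (\ref{eq-two}), $H_{P}R\cap H_{P'}R=0$. This intersection contains $H_{P'}P$, so $P$ has rank at most one, a contradiction.
\end{proof}

\section{Setting}\label{sect-setting}

Let $Z\subset\Pn\times\bfP$ be a smooth, irreducible, locally closed, $\GLV$-invariant subvariety of codimension $c\leq n$. Assume that every $p=(z,F)\in Z$ satisfies:
\begin{itemize}
\item[$(*)$] $F$ is smooth, $F(z)\neq 0$, and every line through $z$ meets $F$ in at least three points.
\end{itemize}

By homogeneity, $Z\to\Pn$ is smooth. Choose homogeneous coordinates for $z$ and normalize equations by $F(z)=1$. The fiber $Z_{z}$ then becomes a subvariety of an affine space with direction $M^{d}_{z}$. Let $T_{p}\subset M^{d}_{z}$ be its tangent space at $F$; this subspace does not depend on the choice. The normal space of $Z$ at $p$ is $M^{d}_{z}/T_{p}$, of dimension $c$.

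Let $x_{0},\dots,x_{n}$ be a basis of $V$. For $x\in M^{1}_{z}$, the flow of the linear vector field $x\,\partial/\partial x_{j}$ fixes $z$ and preserves $Z$. Hence
\begin{equation}\label{eq-jac}
M^{1}_{z}\cdot\partial F/\partial x_{j}\subset T_{p}\qquad(0\leq j\leq n).
\end{equation}

Now let $\Gamma$ be a smooth projective curve, and let $(z,F):\Gamma\to\Pn\times\bfP$ be a morphism that sends the generic point into $Z$. Over a dense open subset of $\Gamma$, the spaces $M^{d}_{z}/T_{p}$ form a quotient bundle of $\cM^{d}_{z}$. It extends uniquely to a quotient bundle $\cN_{Z}$ of $\cM^{d}_{z}$ on $\Gamma$. Put
\[
h=\deg z^{*}\cO_{\Pn}(1),\qquad m=\deg F^{*}\cO_{\bfP}(1).
\]

\begin{thm}\label{thm-core}
There is a dense open subset $Z^{\circ}\subset Z$ such that
\[
\deg\cN_{Z}\geq-(s-1)h-cm
\]
whenever the generic point of $\Gamma$ maps into $Z^{\circ}$.
\end{thm}

The open subset is supplied by the following proposition.

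\begin{prop}\label{prop-half}
There is a dense open subset $Z^{\circ}\subset Z$ on which one of the following holds.
\begin{enumerate}
\item[(a)] There are $P_{1},\dots,P_{s-1}\in S^{d-1}V$ such that $M^{d}_{z}=T_{p}+\sum_{j}P_{j}M^{1}_{z}$ for all $p=(z,F)\in Z^{\circ}$.
\item[(b)] There is a morphism assigning to $p=(z,F)\in Z^{\circ}$ a line $\Lambda=\Lambda_{p}$ through $z$ such that
\[
\dim M^{d}_{z}/(T_{p}+M^{d}_{\Lambda})=s,
\]
and the triples $(\Lambda,z,\operatorname{div}F|_{\Lambda})$ are all projectively equivalent.
\end{enumerate}
\end{prop}

\section{Proof of Proposition \ref{prop-half}}\label{sect-prop}

\subsection{The distinguished line}

Apply Lemma \ref{lem-linear} to the multiplication map
\[
M^{1}_{z}\times S^{d-1}V\to M^{d}_{z}/T_{p}
\]
with $k=s-1$, as (\ref{eq-num}) allows. If the first alternative holds at one point of $Z$, then the same $P_{j}$ work on a neighborhood, and we have (a).

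Assume that it holds nowhere. The hyperplanes of $M^{1}_{z}$ are the spaces $M^{1}_{\Lambda}$ with $z\in\Lambda$. So for each $p\in Z$ there is a unique line $\Lambda=\Lambda_{p}$ through $z$ with
\[
r:=\dim M^{d}_{z}/(T_{p}+M^{d}_{\Lambda})\geq s.
\]
The pairs $(p,\Lambda_{p})$ form a closed invariant subset of the product of $Z$ and the Grassmannian. It maps bijectively, hence birationally, onto $Z$. After replacing $Z$ by an invariant dense open subset, we may assume that $p\mapsto\Lambda_{p}$ is an equivariant morphism and that $r$ is constant. The spaces $T'_{p}=T_{p}\cap M^{d}_{\Lambda}$ then form a vector bundle, and
\begin{equation}\label{eq-codim}
\dim M^{d}_{\Lambda}/T'_{p}=c-r,\qquad\dim T_{p}/T'_{p}=d-r.
\end{equation}
For the second equality, note that $\dim M^{d}_{z}/M^{d}_{\Lambda}=d$.

Let $\rho$ be the equivariant morphism $p\mapsto(\Lambda,z,\operatorname{div}F|_{\Lambda})$ from $Z$ to the variety of pointed lines with an effective divisor of degree $d$.

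\begin{lem}\label{lem-const}
The differential of $\rho$ at $p$ vanishes on $T'_{p}$.
\end{lem}

\begin{proof}
Choose affine coordinates $x_{1},\dots,x_{n}$ in which $z$ is the origin and $\Lambda$ is the $x_{1}$-axis. For $G\in Z_{z}$ near $F$, parametrize the line $\Lambda_{(z,G)}$ by $t\mapsto(t,t\,v(G))$, where $v=(v_{2},\dots,v_{n})$ and $v(F)=0$. Then $\rho(z,G)$ is given by $v(G)$ and the polynomial $G(t,t\,v(G))$. Elements of $T'_{p}$ vanish on $\Lambda$, so it suffices to prove that $dv(T'_{p})=0$. After a linear change of $x_{2},\dots,x_{n}$, we may assume that $dv(T'_{p})$ is the coordinate subspace indexed by a set $I\subset\{2,\dots,n\}$.

Put $\overline{N}=M^{d}_{z}/(T_{p}+M^{d}_{\Lambda})$, and define
\[
\theta_{i}:M^{d}_{\Lambda}\to\overline{N},\qquad\theta_{i}(\eta)=x_{1}\,\partial\eta/\partial x_{i}.
\]
The map $\theta=(\theta_{i})_{i\in I}:M^{d}_{\Lambda}\to\overline{N}^{\oplus I}$ is surjective. Indeed, for arbitrary polynomials $g_{i}$ of degree less than $d$, it sends $\sum_{i\in I}x_{i}g_{i}(x_{1})$ to $(x_{1}g_{i}(x_{1}))_{i\in I}$.

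Extend $\xi,\eta\in T'_{p}$ to local vector fields on $Z_{z}$ with values in $T'$. Differentiating the identity $\eta(G)(t,t\,v(G))=0$ at $G=F$ in the direction $\xi$ gives
\[
\partial_{\xi}\eta+\sum_{i\in I}dv_{i}(\xi)\,x_{1}\,\partial\eta/\partial x_{i}\in M^{d}_{\Lambda}.
\]
The same holds with $\xi$ and $\eta$ exchanged. The bracket $\partial_{\xi}\eta-\partial_{\eta}\xi$ lies in $T_{p}$, so
\[
\sum_{i\in I}dv_{i}(\xi)\,\theta_{i}(\eta)=\sum_{i\in I}dv_{i}(\eta)\,\theta_{i}(\xi).
\]
If $dv(\eta)=0$, then letting $\xi$ vary shows that $\theta(\eta)=0$. Thus $\theta$ vanishes on $T'_{p}\cap\ker dv$, which has codimension $c-r+|I|$ in $M^{d}_{\Lambda}$ by (\ref{eq-codim}). Since $\theta$ is surjective, $|I|(r-1)\leq c-r$. If $I$ were non-empty, we would get $n\geq c\geq 2r-1\geq 2s-1$, contrary to (\ref{eq-num}).
\end{proof}

\subsection{The configuration on the line}

By Lemma \ref{lem-const} and (\ref{eq-codim}),
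\[
\dim\overline{\rho(Z)}\leq n+d-r=2n+1-(r-s).
\]
On the other hand, every $\GLV$-orbit in $\rho(Z)$ has dimension $2n+1$. Indeed, pointed lines form a homogeneous space of dimension $2n-1$. The stabilizer of $(\Lambda,z)$ surjects onto the two-dimensional group $\operatorname{Aut}(\Lambda,z)$, and by $(*)$ only finitely many elements of this group preserve $\operatorname{div}F|_{\Lambda}$.

It follows that $r=s$, and that every orbit in $\rho(Z)$ is open and dense in the irreducible variety $\overline{\rho(Z)}$. So there is only one orbit, and (b) holds. \qed

\section{Proof of Theorem \ref{thm-core}}\label{sect-core}

Take $Z^{\circ}$ as in Proposition \ref{prop-half}. In case (a), the $P_{j}$ give a generically surjective map $(\cM^{1}_{z})^{\oplus(s-1)}\to\cN_{Z}$. Since $\deg\cM^{1}_{z}=-h$, Lemma \ref{lem-deg}(1) gives $\deg\cN_{Z}\geq-(s-1)h$, which suffices because $m\geq 0$. For the rest of this section we assume (b). In particular $c\geq s\geq 2$.

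\subsection{The bundle defined by the lines}

The lines $\Lambda_{p}$ extend to a morphism from $\Gamma$ to the Grassmannian. This gives a rank two bundle $\cQ$, with fiber $H^{0}(\Lambda,\cO(1))$, and surjections
\[
V\otimes\cO_{\Gamma}\to\cQ\to z^{*}\cO(1).
\]
Put $q=\deg\cQ\geq 0$. Let $\cK$ be the kernel of the second map, a line bundle of degree $q-h$.

Let $\cN'$ be the image of $\cM^{d}_{\Lambda}$ in $\cN_{Z}$. It has rank $c-s$, which is at most $s-2$ by (\ref{eq-num}). It is a quotient of $\cM^{1}_{\Lambda}\otimes S^{d-1}V$, and $\deg\cM^{1}_{\Lambda}=-q$. So Lemma \ref{lem-deg}(2) gives $\deg\cN'\geq-(s-2)q$.

Since $\cM^{d}_{z}/\cM^{d}_{\Lambda}=\cK\otimes S^{d-1}\cQ$, we can write $\cN_{Z}/\cN'=\cK\otimes\cG$, where $\cG$ is a quotient sheaf of $S^{d-1}\cQ$ of rank $s$. Therefore
\begin{equation}\label{eq-NG}
\deg\cN_{Z}\geq-(s-2)q+s(q-h)+\deg\cG=-sh+2q+\deg\cG.
\end{equation}

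The inequality of Theorem \ref{thm-core} is unaffected by passing to a finite cover of $\Gamma$. We may thus assume that the binary form $F|_{\Lambda}$ splits into $d$ linear factors over the function field of $\Gamma$. The factors span line subbundles $\cA_{1},\dots,\cA_{d}\subset\cQ$. By $(*)$, we can number them so that $\cA_{1},\cA_{2},\cA_{3}$ are distinct, and none of them equals $\cK$. Put
\[
a_{j}=\deg\cA_{j},\qquad a=\max_{j}a_{j}.
\]

\subsection{Upper bound for $h$}

\begin{lem}\label{lem-cross}
We have $h\leq 2q+(d-3)a+m$.
\end{lem}

\begin{proof}
Multiplication embeds $\cA_{1}\otimes\dots\otimes\cA_{d}$ as a subbundle of $S^{d}\cQ$. The non-zero map $F^{*}\cO_{\bfP}(-1)\to S^{d}\cQ$ given by $F|_{\Lambda}$ takes values in this subbundle. Hence
\[
-m\leq a_{1}+\dots+a_{d}\leq a_{1}+a_{2}+a_{3}+(d-3)a.
\]

Let $u_{j}$ be a local generator of $\cA_{j}$. The rational function
\[
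\lambda=\frac{(u_{2}\wedge u_{3})\,u_{1}(z)}{(u_{1}\wedge u_{3})\,u_{2}(z)}
\]
on $\Gamma$ is a cross-ratio of $z$ and three distinct zeros of $F|_{\Lambda}$. By (b) it takes finitely many values on a dense open subset, so it is constant. Consequently
\[
u_{1}\otimes u_{2}\otimes u_{3}\longmapsto(u_{2}\wedge u_{3})\otimes u_{1}-\lambda\,(u_{1}\wedge u_{3})\otimes u_{2}
\]
defines a map $\cA_{1}\otimes\cA_{2}\otimes\cA_{3}\to\det\cQ\otimes\cQ$ that is regular on all of $\Gamma$. It is non-zero because the three subbundles are distinct. By the choice of $\lambda$, it takes values in $\det\cQ\otimes\cK$. Hence $a_{1}+a_{2}+a_{3}\leq 2q-h$, and the lemma follows.
\end{proof}

\subsection{Lower bound for $\deg\cG$}

\begin{lem}\label{lem-filt}
We have $\deg\cG\geq(d-3)a$.
\end{lem}

\begin{proof}
The sheaf $\cG$ is globally generated, so $\deg\cG\geq 0$ and we may assume $a>0$. Let $\cA$ be one of the $\cA_{j}$ of degree $a$. For $0\leq i\leq d-1$, let $\cG^{i}$ be the image of $\cA^{i}\cdot S^{d-1-i}\cQ$ in $\cG$, and put $\cG^{d}=0$. Then $\cG^{i}/\cG^{i+1}$ is a quotient of the line bundle
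\[
\cA^{i}\otimes(\cQ/\cA)^{d-1-i},
\]
which has degree at least $ia$ because $\cQ/\cA$ is globally generated. For exactly $s$ values of $i$ the quotient is the whole line bundle. For the other values it is torsion.

The value $i=0$ is of the second kind. To see this, take a general point of $\Gamma$, and let $\alpha\in\Lambda$ be the zero of $F|_{\Lambda}$ defined by $\cA$. The fiber of $\cA\cdot S^{d-2}\cQ$ is the hyperplane of forms vanishing at $\alpha$. Since $F$ is smooth, some $(\partial F/\partial x_{j})|_{\Lambda}$ lies outside this hyperplane. By (\ref{eq-jac}), this form maps to zero in $\cG$. So $\cG^{1}=\cG^{0}$ at a general point.

Adding the degrees of the graded pieces, we get $\deg\cG\geq(1+2+\dots+s)a$. Finally, the inequality $(s-2)(s-3)\geq 0$ and (\ref{eq-num}) give
\[
\frac{s(s+1)}{2}\geq 3s-3>n+s-2=d-3.\qedhere
\]
\end{proof}

The two lemmas give $2q+\deg\cG\geq h-m$. By (\ref{eq-NG}),
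\[
\deg\cN_{Z}\geq-(s-1)h-m\geq-(s-1)h-cm.
\]
This proves Theorem \ref{thm-core}. \qed

\section{Proof of Theorem \ref{thm-main}}\label{sect-main}

\subsection{Putting the curve in a family}

Let $\Sigma^{\circ}\subset\Sigma$ be the open set of $\sigma$ such that $D_{\sigma}$ contains no fiber of $X\to C$ and cuts out a smooth hypersurface on a general fiber. It is non-empty, because $W$ is base point free and $\dim S^{d}V\geq 2$.

By a \emph{family} we mean a smooth irreducible variety $B$ with a morphism $b\mapsto\sigma_{b}$ to $\Sigma^{\circ}$, a smooth projective morphism $\cY\to B$, and a $B$-morphism $f:\cY\to X\times B$, subject to two conditions:
\begin{itemize}
\item Each $f_{b}$ is the normalization of a non-vertical irreducible curve not contained in $D_{\sigma_{b}}$.
\item The reduced divisor $\Delta=f^{-1}(\cD\cup\cS)$ is \'etale over $B$. Here $\cD\subset X\times B$ is the universal divisor and $\cS=\Pn\times S\times B$.
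\end{itemize}

The pairs $(\sigma,Y)$ are parametrized by countably many locally closed subvarieties of $\Sigma^{\circ}\times\operatorname{Hilb}(X)$. Normalize the universal curves, and apply generic smoothness and noetherian induction. We obtain countably many families containing all these pairs, such that each $B\to\Sigma^{\circ}$ is either smooth or not dominant. Take $\sigma\in\Sigma^{\circ}$ outside the closures of the images of the non-dominant ones. Then every curve $Y$ as in the theorem belongs to a family with $B\to\Sigma^{\circ}$ smooth. Fix such a family, and replace it by the family of its translates, with base $\GLV\times B$.

Consider the morphism
\[
\Psi=(z,F):X\times B\to\Pn\times\bfP,\qquad(z,t,b)\mapsto\bigl(z,\,D_{\sigma_{b}}|_{\Pn\times\{t\}}\bigr).
\]
For fixed $t$, the map $B\to\bfP$ is a smooth morphism followed by a linear projection onto $\bfP$. So $\Psi$ is smooth. Since $f(\cY)$ has codimension $n$, the closure $\overline{Z}$ of $\Psi(f(\cY))$ has codimension $c\leq n$. It is irreducible and $\GLV$-invariant.

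Let $\bfE\subset\Pn\times\bfP$ be the set of $(z,F)$ such that, for some line $\Lambda$ through $z$, the form $F|_{\Lambda}$ is zero or has at most two distinct zeros. This is a closed condition on $(z,F,\Lambda)$, so $\bfE$ is closed. Suppose that $\overline{Z}\subset\bfE$. A line through a point of $Y\setminus D_{\sigma}$ cannot lie in $D_{\sigma}$, so every such point lies on a vertical line meeting $D_{\sigma}$ in at most two points. Then (ii) holds.

From now on suppose that $\overline{Z}\not\subset\bfE$. The smooth points of $\overline{Z}$ that satisfy $(*)$ form a dense open subset $Z$, to which Section \ref{sect-setting} applies. Put
\[
\chi=2g(\cY_{b})-2+|\Delta_{b}|,\qquad\kappa=2g(C)-2+|S|.
\]
For the given curve we have $|\Delta_{b}|\leq N_{S}+e|S|$. So (i) will follow from
\begin{equation}\label{eq-goal}
h\leq\chi-e\kappa+ec_{0}.
\end{equation}
The numbers $h,e,\chi$ are constant in the family, so it is enough to prove (\ref{eq-goal}) for $\Gamma=\cY_{b}$ with $b$ general. Then a general point of $\Gamma$ maps into the set $Z^{\circ}$ of Theorem \ref{thm-core}, and $\cY\to\overline{Z}$ is a submersion at that point. We write $z,\pi,F$ for the induced maps from $\Gamma$ to $\Pn$, $C$ and $\bfP$. Since $F^{*}\cO_{\bfP}(1)=\pi^{*}\cL$, we have $m=el$.

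\subsection{The normal sheaf}

The divisor $\cD$ is smooth over $X$, so $\cD+\cS$ has simple normal crossings. The differential of $f$ injects $T_{\cY}(-\log\Delta)|_{\Gamma}$, of degree $-\chi$, into
\[
\cT=f^{*}T_{X\times B}(-\log(\cD+\cS))|_{\Gamma}.
\]
The cokernel $\cN$ has rank $n$, and by \S\ref{subsect-log}
\begin{equation}\label{eq-degN}
\deg\cN=\chi-sh-el-e\kappa.
\end{equation}

Let $\cR$ be the kernel of
\[
dF:\pi^{*}(T_{C}(-S))\oplus(T_{b}B\otimes\cO_{\Gamma})\longrightarrow F^{*}T_{\bfP}.
\]
At a general point of $\Gamma$ this is the kernel of $d\Psi$. Since $\cD$ is the pull-back of a divisor by $\Psi$, we have $\cR\subset\cT$ by \S\ref{subsect-log}. Let $\cN_{1}$ be the image of $\cR$ in $\cN$. At a general point of $\Gamma$, the map $d\Psi$ identifies the fiber of $\cN/\cN_{1}$ with the normal space $M^{d}_{z}/T_{p}$ of $Z$. In particular $\rank\cN_{1}=n-c$.

We first bound $\deg\cN_{1}$. Represent $\sigma_{b}$ by an element of $S^{d}V\otimes W$, and choose a linear splitting of the surjection
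\[
T_{b}B\to T_{\sigma_{b}}\Sigma=(S^{d}V\otimes W)/\mathbb{C}\sigma_{b}.
\]
The Euler sequence gives $F^{*}T_{\bfP}=(S^{d}V\otimes\pi^{*}\cL)/\cO_{\Gamma}\sigma_{b}$, and the restriction of $dF$ to $T_{b}B\otimes\cO_{\Gamma}$ is induced by the evaluation map $W\otimes\cO_{\Gamma}\to\pi^{*}\cL$. So this restriction is surjective. Its kernel $\cR_{0}$ is the direct sum of a trivial bundle and $S^{d}V\otimes\cM_{W}$, where $\cM_{W}$ is the kernel of the evaluation map and has degree $-el$. Moreover $\cR/\cR_{0}\simeq\pi^{*}(T_{C}(-S))$.

By Lemma \ref{lem-deg}(2) with $\cE=\cO_{\Gamma}\oplus\cM_{W}$, the image of $\cR_{0}$ in $\cN_{1}$ has degree at least $-el$ times its rank. The quotient of $\cN_{1}$ by this image is either torsion or a line bundle of degree $-e\kappa$. In both cases
\begin{equation}\label{eq-N1}
\deg\cN_{1}\geq-(n-c)el-e\max\{0,\kappa-l\}.
\end{equation}

Next we bound $\deg(\cN/\cN_{1})$. Fix $0\neq w\in W$. Through the chosen splitting, $\xi\mapsto\xi\otimes w$ defines a map $\cM^{d}_{z}\to T_{b}B\otimes\cO_{\Gamma}$. Let $u$ be the local equation of $\cD$ given by evaluating sections in a local trivialization. Modulo $u$, the derivative of $u$ in the direction $\xi\otimes w$ is $\xi(z)w=0$. So the map takes values in $\cT$, again by \S\ref{subsect-log}.

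At a general point of $\Gamma$, the composite $\cM^{d}_{z}\to\cN/\cN_{1}$ is the projection $M^{d}_{z}\to M^{d}_{z}/T_{p}$ up to a non-zero scalar. Hence its cokernel is torsion, and its image modulo torsion is $\cN_{Z}$. Theorem \ref{thm-core} now gives
\begin{equation}\label{eq-N2}
\deg(\cN/\cN_{1})\geq\deg\cN_{Z}\geq-(s-1)h-c\,el.
\end{equation}

Adding (\ref{eq-N1}) and (\ref{eq-N2}) and using (\ref{eq-degN}), we obtain
\[
\chi-sh-el-e\kappa\geq-(s-1)h-n\,el-e\max\{0,\kappa-l\}.
\]
Since $c_{0}=l(n-1)+\max\{0,\kappa-l\}$, this is exactly (\ref{eq-goal}). \qed

\section{A remark on the exceptional lines}\label{sect-remark}

Section \ref{sect-prop} needs only two distinct zeros of $F|_{\Lambda}$. The third zero is used only to form the cross-ratio in Lemma \ref{lem-cross}, and that lemma fails without it. Indeed, fix a hypersurface $F$ and a line $\Lambda$ meeting it in exactly two points, and let $z$ run over $\Gamma=\Lambda$. The triples $(\Lambda,z,\operatorname{div}F|_{\Lambda})$ with $F(z)\neq 0$ are all projectively equivalent, yet $q=a=m=0$ and $h=1$. This is why the lines defining $\bfE_{\sigma}$ have to be set aside in our argument.

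\end{document}
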